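\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\BH}{\mathbb H}
\newcommand{\bk}{\mathbf k}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUo}{\widetilde{\mathbf U}^{\imath 0}}
\newcommand{\tk}{\widetilde k}
\newcommand{\vs}{\varsigma}
\newcommand{\iLa}{\Lambda^\imath}
\newcommand{\ch}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
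\newcommand{\cb}{\mathcal B}
\newcommand{\cj}{\mathcal J}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Hall algebras and quantum symmetric pairs]{Hall algebras and quantum symmetric pairs of Kac-Moody type: a proof without $\imath$Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu--Wang and Lu--Shang that the universal $\imath$quantum group of Kac-Moody type embeds in the $\imath$Hall algebra of an arbitrary $\imath$quiver. The embedding is the restriction of an explicit linear map on the ambient quantum group, and the proof uses no presentation of the $\imath$quantum group.
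\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum symmetric pair consists of a quantum group $\U$ and a coideal subalgebra $\Ui$, called an $\imath$quantum group. The theory is due to Letzter \cite{Let99,Let02} in finite type and to Kolb \cite{Ko14} in Kac-Moody type. Lu and Wang \cite{LW22} introduced a universal version $\tUi$, which lies in the Drinfeld double $\tU$ and has the algebras $\Ui$ as central reductions. Building on \cite{Rin90,Gr95,Br13,LP21}, they also attached an $\imath$Hall algebra to a quiver with involution, and conjectured that it contains $\tUi$.

The conjecture was proved in finite type in \cite{LW22}, for virtually acyclic $\imath$quivers in \cite{LW23}, and in general by Lu and Shang \cite[Theorem 5.1]{LS23}. In Kac-Moody type these proofs start from the Serre presentation of $\tUi$ \cite{CLW21,LW23} and check its relations one at a time. The relation between $B_i$ and $B_{\tau i}$ needs a computation of its own. The $\imath$Serre relations need Hall basis expansions of $\imath$divided powers, a formula for triple products of semisimple modules, and new quantum binomial identities.

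Our aim is to prove the full theorem, together with its reduced form, without these computations; see Theorem~\ref{thm:main}. Right multiplication by a simple module $S_i$ in the $\imath$Hall algebra is a sum of two operators: one is the ordinary Hall multiplication, and the other removes a quotient $S_{\tau i}$. The generator $B_i=F_i+E_{\tau i}K_i'$ is also a sum of two terms. Modulo a suitable right ideal, the two pairs obey the same $q$-boson relation. It follows that Ringel's map extends to a linear map on $\tU$ which is multiplicative on $\tUi$ (Theorem~\ref{thm:hom}). We only have to count extensions of a module by one simple module, and the orientation of the quiver plays no role. The proof quotes three things: the triangular decomposition of $\tU$, the Ringel--Green theorem, and the basic structure of $\imath$Hall algebras (Proposition~\ref{prop:LW}).

The closest earlier work on the quantum group side is by Kolb and Yakimov \cite{KY20,KY26}. They use a projection, the Letzter map, to describe $\Ui$ as a star product in which a generator acts by a multiplication plus a skew derivation \cite[Theorem D]{KY20}. Our subalgebra $\cp$ and our projection are universal, right-handed versions of theirs. Chen, Lu, Pan, Ruan and Wang \cite{CLPRW} describe $\tUi$ by a related deformed product on a Borel subalgebra. On the Hall algebra side, Chen, Lin and Ruan \cite{CLR22} rebuild split $\imath$Hall algebras from Green's formula, and quote the embedding of $\tUi$ from the earlier literature. What we add is a direct comparison of the two sides on generators, which needs neither Green's formula nor a closed formula for either product. For injectivity we follow the coideal argument of Letzter and Kolb, which we reproduce at $v=\sqrt q$.

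Sections~\ref{sec:hall} and \ref{sec:qg} collect what we need about $\imath$Hall algebras and $\imath$quantum groups. The homomorphism is constructed in Section~\ref{sec:hom}. In Section~\ref{sec:main} we prove that it is injective and pass to the reduced algebras.

\section{$\imath$Quivers and their $\imath$Hall algebras}
\label{sec:hall}

This section recalls the constructions of \cite{LW22,LW23}. Throughout the paper $\bk=\F_q$ and $v=\sqrt q$. Hall algebras and quantum groups are taken over $\F=\mathbb Q(v)$, and all modules over quiver algebras are finite-dimensional and nilpotent.

\subsection{Modules over $\imath$quiver algebras}

Let $(Q,\tau)$ be an $\imath$quiver: $Q$ is a finite quiver without loops, with vertex set $\I$, and $\tau$ is an automorphism of $Q$ with $\tau^2=1$. Oriented cycles are allowed. Fix a set $\I_\tau$ of representatives of the $\tau$-orbits in $\I$.

The category of $\bk Q$-modules is hereditary. Let $\alpha_i\in\Z^\I$ be the dimension vector of its simple object $S_i$, let $\langle\cdot,\cdot\rangle$ be its Euler form, and put
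\[
(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle,\qquad c_{ij}=(\alpha_i,\alpha_j).
\]
Inside these forms a module stands for its dimension vector. Both forms are $\tau$-invariant, so $\langle\alpha_{\tau i},\alpha_i\rangle=c_{i,\tau i}/2$.

A module over the $\imath$quiver algebra $\iLa$ is a $\bk Q$-module $L$ with a linear map $\varepsilon:L\to L$ such that
\[
\varepsilon^2=0,\qquad \varepsilon(ax)=\tau(a)\varepsilon(x)\quad(a\in\bk Q,\ x\in L).
\]
Thus $\varepsilon$ is a $\bk Q$-linear map ${}^\tau L\to L$, where ${}^\tau L$ is the twist of $L$ by $\tau$. We regard $\bk Q$-modules as $\iLa$-modules with $\varepsilon=0$. The \emph{homology} and the \emph{rank vector} of $L$ are
\[
H(L)=\Ker\varepsilon/\Img\varepsilon,\qquad r(L)=\sum_{i\in\I}\dim\varepsilon(L_i)\,\alpha_i,
\]
and $L$ is \emph{acyclic} if $H(L)=0$. Let $\E_i$ be the two-dimensional module of rank vector $\alpha_i$ on which the arrows of $Q$ act by zero. For $r\in\N^\I$ put $\E_r=\bigoplus_i\E_i^{\oplus r_i}$.

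The vertex idempotents and $\varepsilon$ generate a self-injective subalgebra $\BH$ of $\iLa$. A module $K$ is acyclic exactly when it is projective over $\BH$, and then $K\cong\E_{r(K)}$ over $\BH$. So a short exact sequence with an acyclic end term splits over $\BH$, and rank vectors add along it.

\subsection{The $\imath$Hall algebra}

For $\xi\in\Ext^1(M,N)$ let $L_\xi$ be the middle term of $\xi$. The Hall algebra of $\iLa$ has the isomorphism classes of modules as a basis, with product
\[
[M]\diamond[N]=|\Hom(M,N)|^{-1}\sum_{\xi\in\Ext^1(M,N)}[L_\xi].
\]
For $K,K'$ of finite projective dimension, impose the relations
\begin{equation}\label{eq:rel}
\begin{aligned}
[K]&=[K']&&\text{if $K\cong K'$ over $\BH$},\\
[L]&=[K\oplus M]&&\text{if there is an exact sequence $0\to K\to L\to M\to0$},
\end{aligned}
\end{equation}
and invert every such $[K]$. The \emph{$\imath$Hall algebra} $\tH=\tH(\bk Q,\tau)$ is the resulting space with the twisted product $[M]*[N]=v^{\langle M,N\rangle}[M]\diamond[N]$. The following foundational facts hold for every $\imath$quiver.

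\begin{proposition}[{\cite[\S\S2--3]{LW23}}]\label{prop:LW}
\begin{enumerate}
\item A $\iLa$-module has finite projective dimension if and only if it is acyclic.
\item For $K$ acyclic and any $\iLa$-module $M$,
\begin{align*}
\dim\Hom(K,M)-\dim\Ext^1(K,M)&=\langle r(K),M\rangle,\\
\dim\Hom(M,K)-\dim\Ext^1(M,K)&=\langle M,\tau r(K)\rangle.
\end{align*}
\item The elements $[M]*\prod_i[\E_i]^{\mu_i}$, where $\mu\in\Z^\I$ and $[M]$ runs over the classes of $\bk Q$-modules, form a basis of $\tH$.
\end{enumerate}
\end{proposition}

An acyclic module $K$ has dimension vector $r(K)+\tau r(K)$. So \eqref{eq:rel} and part (2) give
\begin{equation}\label{eq:MK}
[M]*[K]=v^{\langle M,\,r(K)-\tau r(K)\rangle}[M\oplus K].
\end{equation}
The next lemma is the usual formality of complexes over a hereditary category; compare \cite{LP21,LW23}.

\begin{lemma}\label{lem:homology}
Every $\iLa$-module $L$ satisfies $[L]=[H(L)\oplus\E_{r(L)}]$ in $\tH$.
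\end{lemma}

\begin{proof}
Put $H=H(L)$ and $r=r(L)$. By heredity, $\varepsilon$ induces a surjection $\Ext^1_{\bk Q}(H,{}^\tau L)\to\Ext^1_{\bk Q}(H,\Img\varepsilon)$. So there are an exact sequence of $\bk Q$-modules $0\to{}^\tau L\xrightarrow{\iota}X\to H\to0$ and a map $g:X\to\Ker\varepsilon$ which satisfies $g\iota=\varepsilon$ and induces the identity on $H$. Make $N=L\oplus X$ a $\iLa$-module by $\varepsilon(l,x)=(0,\iota l)$. The maps
\[
N\to H,\quad (l,x)\mapsto\bar x,\qquad\qquad N\to L,\quad (l,x)\mapsto l+g(x),
\]
are surjective quasi-isomorphisms. Their kernels $K$ and $K'$ are therefore acyclic, and $r(K)=r(N)=r+r(K')$. By \eqref{eq:rel} and \eqref{eq:MK},
\[
[L\oplus K']=[N]=[H\oplus K]=[H\oplus\E_r\oplus K'].
\]
Since $L$ and $H\oplus\E_r$ have the same dimension vector, \eqref{eq:MK} gives $[L]*[K']=[H\oplus\E_r]*[K']$. Now cancel $[K']$.
\end{proof}

By the lemma, every extension $0\to M\to L\to\E_i\to0$ has $[L]=[M\oplus\E_i]$. Hence $[\E_i]*[M]=v^{\langle\alpha_{\tau i}-\alpha_i,M\rangle}[M\oplus\E_i]$, and \eqref{eq:MK} yields
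\begin{equation}\label{eq:EM}
[\E_i]*[M]=v^{(\alpha_{\tau i}-\alpha_i,\,M)}[M]*[\E_i].
\end{equation}
In particular the $[\E_i]^{\pm1}$ commute. They generate a Laurent polynomial ring $\ct$, and multiplication is a bijection
\begin{equation}\label{eq:TH}
\ct\otimes\ch\longrightarrow\tH,
\end{equation}
where $\ch$ is the span of the classes of $\bk Q$-modules.

The space $\ch$ has its own associative product, that of the twisted Ringel--Hall algebra of $\bk Q$. We denote it by a dot. Since $|\Ext^1|/|\Hom|=q^{-\langle M,N\rangle}$ over $\bk Q$, it reads
\begin{equation}\label{eq:dot}
[M]\cdot[N]=v^{-\langle M,N\rangle}\Av_\xi[L_\xi],
\end{equation}
where $\Av_\xi$ is the average over $\xi\in\Ext^1_{\bk Q}(M,N)$.

\section{Quantum groups and universal $\imath$quantum groups}
\label{sec:qg}

This section fixes notation for the algebras on the other side. All of them are taken at $v=\sqrt q$; see also Remark~\ref{rem:spec}.

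\subsection{The Drinfeld double}

For $i\ne j$, the Serre polynomial in noncommuting variables is
\[
p_{ij}(x)=\sum_{r=0}^{1-c_{ij}}(-1)^r\begin{bmatrix}1-c_{ij}\\ r\end{bmatrix}_v x_i^{\,r}x_jx_i^{\,1-c_{ij}-r}.
\]
The algebra $\tU$ is generated by $E_i,F_i$ and commuting invertible elements $K_i,K_i'$, for $i\in\I$. Its relations are $p_{ij}(E)=p_{ij}(F)=0$ and
\begin{gather*}
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i'}{v-v^{-1}},\qquad
K_iE_j=v^{c_{ij}}E_jK_i,\qquad K_iF_j=v^{-c_{ij}}F_jK_i,\\
K_i'E_j=v^{-c_{ij}}E_jK_i',\qquad K_i'F_j=v^{c_{ij}}F_jK_i'.
\end{gather*}
It is a Hopf algebra in which $K_i,K_i'$ are group-like and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i'+1\otimes F_i.
\]
The counit $\epsilon$ kills $E_i$ and $F_i$. The quantum group $\U$ is the quotient of $\tU$ by the relations $K_iK_i'=1$.

We use the triangular decomposition $\tU\cong\U^+\otimes\tU^0\otimes\U^-$; see \cite[\S3.2]{Lus93} and \cite[\S4]{He10}. Here $\tU^0$ is the Laurent polynomial ring in the $K_i,K_i'$, and $\U^+$, $\U^-$ are generated by the $E_i$, respectively the $F_i$, subject only to the Serre relations. The analogous decomposition holds for $\U$.

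\begin{theorem}[Ringel, Green; see {\cite[Theorem 3.16]{Sch12}}]\label{thm:RG}
For any scalars $b_i\in\F^\times$, the assignment $F_i\mapsto b_i[S_i]$ defines an injective algebra homomorphism $R:\U^-\to(\ch,\cdot)$.
\end{theorem}

For a word $J=(j_1,\dots,j_m)$ in $\I$, write $|J|=m$, $\wt J=\sum_r\alpha_{j_r}$ and $F_J=F_{j_1}\cdots F_{j_m}$. For $\mu\in\Z^\I$ write $K^\mu=\prod_iK_i^{\mu_i}$. The same notation is used for other families indexed by $\I$.

\subsection{The coideal subalgebras}

Fix $\vs\in(\F^\times)^\I$ with $\vs_i=\vs_{\tau i}$ whenever $c_{i,\tau i}=0$. In $\tU$ put
\[
e_i=\vs_iE_{\tau i}K_i',\qquad B_i=F_i+e_i,\qquad \tk_i=\vs_{\tau i}K_iK_{\tau i}',\qquad z_i=\vs_iK_i'K_{\tau i}'.
\]
Let $\tUi_\vs$ be the subalgebra generated by the $B_i$ and $\tk_i^{\pm1}$, and let $\tUo$ be the Laurent polynomial ring in the $\tk_i$. The \emph{universal $\imath$quantum group} $\tUi$ is the case where all $\vs_i=1$. The \emph{$\imath$quantum group} $\Ui_\vs$ is the image of $\tUi_\vs$ in $\U$. It is generated by the elements $B_i=F_i+\vs_iE_{\tau i}K_i^{-1}$ and $k_j^{\pm1}$, where $k_j=K_jK_{\tau j}^{-1}$ and $j\notin\I_\tau$.

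The relations of $\tU$ give
\begin{gather}
F_le_i=v^{-c_{il}}e_iF_l-\delta_{l,\tau i}\frac{\tk_{\tau i}-z_i}{v-v^{-1}},\label{eq:Fe}\\
\tk_iF_l=v^{c_{\tau i,l}-c_{il}}F_l\tk_i,\qquad \tk_ie_l=v^{c_{\tau i,l}-c_{il}}e_l\tk_i,\label{eq:kF}
\end{gather}
and $z_i$ commutes with $e_l$ and $F_l$ up to powers of $v$.

Let $\cp\supset\tUi_\vs$ be the subalgebra generated by all $e_i,F_i,\tk_i^{\pm1},z_i$. By these rules it is spanned by the \emph{normal monomials}
\begin{equation}\label{eq:normal}
e_J\,\tk^\mu z^\nu F_{J'}\qquad(\mu\in\Z^\I,\ \nu\in\N^\I).
\end{equation}
Those with $J\neq\emptyset$ or $\nu\ne0$ span the right ideal $\cn=\sum_ie_i\cp+\sum_iz_i\cp$ of $\cp$.

\section{The generators $B_i$ in $\imath$Hall algebras}
\label{sec:hom}

In this section we construct the homomorphism from $\tUi_\vs$ to $\tH$.

\subsection{A linear map}

Put $s_i=b_i[S_i]$ and $t_i=\kappa_i[\E_i]$, where
\[
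b_i=\begin{cases}-1/(q-1)&\text{if }i\in\I_\tau,\\ v/(q-1)&\text{if }i\notin\I_\tau,\end{cases}
\qquad
\kappa_i=\begin{cases}-q^{-1}&\text{if }\tau i=i,\\ v^{-c_{i,\tau i}/2}&\text{if }\tau i\ne i.\end{cases}
\]
All we use about these scalars is that, in both cases,
\begin{equation}\label{eq:const}
(q-1)\,v^{-c_{i,\tau i}/2}\,b_ib_{\tau i}=-\frac{\kappa_{\tau i}}{v-v^{-1}}.
\end{equation}

Let $R$ be the map of Theorem~\ref{thm:RG}, so that $R(F_i)=s_i$. The elements $\tk^\mu K'^{\beta}$ with $\mu,\beta\in\Z^\I$ form a basis of $\tU^0$. By the triangular decomposition, there is a unique linear map $\pi:\tU\to\tH$ with
\[
\pi\Big(\sum_iE_i\tU\Big)=0,\qquad \pi(\tk^\mu K'^{\beta}y)=\delta_{\beta,0}\;t^\mu*R(y)\quad(y\in\U^-).
\]
Note that $\pi(\cn)=0$, and that $\pi(\tk^\mu u)=t^\mu*\pi(u)$ for $u\in\cp$.

\begin{theorem}\label{thm:hom}
For $u\in\cp$ and $i\in\I$ we have
\[
\pi(uB_i)=\pi(u)*s_i,\qquad \pi(u\tk_i^{\pm1})=\pi(u)*t_i^{\pm1}.
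\]
Consequently $\pi$ restricts to an algebra homomorphism $\tUi_\vs\to\tH$ with $B_i\mapsto s_i$ and $\tk_i\mapsto t_i$.
\end{theorem}

The proof rests on one computation in the Hall algebra.

\subsection{Extensions by a simple module}

Define $\partial_j:\ch\to\ch$ by
\[
\partial_j[M]=b_j^{-1}\sum_{N\subset M,\ M/N\cong S_j}v^{-\langle N,\alpha_j\rangle}[N].
\]
The second identity below is the $q$-boson relation of \cite{Ka91}. It is also a special case of Green's formula \cite{Gr95}, but we prove it directly.

\begin{proposition}\label{prop:simple}
For $x\in\ch$ and $i,j\in\I$,
\begin{align}
x*s_i&=x\cdot s_i-\frac{1}{v-v^{-1}}\,\partial_{\tau i}(x)*t_{\tau i},\label{eq:star}\\
\partial_j(x\cdot s_i)&=v^{-c_{ij}}\partial_j(x)\cdot s_i+\delta_{ij}\,x.\label{eq:boson}
\end{align}
\end{proposition}

\begin{proof}
Let $x=[M]$. An extension $0\to S_i\to L\to M\to0$ of $\iLa$-modules consists of an extension $\xi$ of $\bk Q$-modules and a map $\varepsilon$. The latter factors as $L\to M\to S_i\to L$, so it amounts to an arbitrary element $f\in\Hom_{\bk Q}(M,S_{\tau i})$. Hence
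\[
[M]*[S_i]=v^{-\langle M,\alpha_i\rangle}\sum_f\Av_\xi[L_{\xi,f}].
\]
The term $f=0$ is $[M]\cdot[S_i]$. If $f\ne0$, then $L_{\xi,f}$ has homology $N=\Ker f$ and rank vector $\alpha_{\tau i}$. By Lemma~\ref{lem:homology} and \eqref{eq:MK},
\[
[L_{\xi,f}]=[N\oplus\E_{\tau i}]=v^{\langle N,\alpha_i-\alpha_{\tau i}\rangle}[N]*[\E_{\tau i}].
\]
Each $N$ comes from $q-1$ maps $f$, and $\langle M,\alpha_i\rangle=\langle N,\alpha_i\rangle+c_{i,\tau i}/2$. Therefore
\[
[M]*[S_i]=[M]\cdot[S_i]+(q-1)v^{-c_{i,\tau i}/2}\,b_{\tau i}\,\partial_{\tau i}[M]*[\E_{\tau i}].
\]
Multiplying by $b_i$ and using \eqref{eq:const} gives \eqref{eq:star}.

For \eqref{eq:boson} we work over $\bk Q$. By \eqref{eq:dot},
\[
b_j\,\partial_j([M]\cdot[S_i])=v^{-\langle M,\alpha_i\rangle}\Av_\xi\sum_{N'\subset L_\xi,\ L_\xi/N'\cong S_j}v^{-\langle N',\alpha_j\rangle}[N'].
\]
There are two kinds of submodules $N'$.

If $N'\supset S_i$, then $N'$ is the preimage of some $N\subset M$ with $M/N\cong S_j$, and it is the middle term of $\xi|_N$. By heredity the restriction $\Ext^1(M,S_i)\to\Ext^1(N,S_i)$ is a surjective linear map, so it preserves averages. Thus $\Av_\xi[N']=v^{\langle N,\alpha_i\rangle}[N]\cdot[S_i]$, and $N$ contributes
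\[
v^{-\langle M,\alpha_i\rangle-\langle N,\alpha_j\rangle-\langle\alpha_i,\alpha_j\rangle+\langle N,\alpha_i\rangle}[N]\cdot[S_i]
=v^{-c_{ij}}\,v^{-\langle N,\alpha_j\rangle}[N]\cdot[S_i].
\]
These terms add up to $v^{-c_{ij}}b_j\,\partial_j[M]\cdot[S_i]$.

Otherwise $N'$ is a complement of $S_i$. Then $i=j$, $\xi=0$ and $N'\cong M$, and there are $|\Hom(M,S_i)|$ complements. Together they contribute
\[
v^{-2\langle M,\alpha_i\rangle}\frac{|\Hom(M,S_i)|}{|\Ext^1(M,S_i)|}[M]=[M].
\]
Multiplying the total by $b_i/b_j$ gives \eqref{eq:boson}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}

Both sides of each identity vanish for $u$ in the right ideal $\cn$. Replacing $u$ by $\tk^\mu u$ multiplies both sides on the left by $t^\mu$. So we may take $u=F_J$. The identity for $\tk_i^{\pm1}$ then follows by comparing \eqref{eq:kF} with \eqref{eq:EM}.

Define $d_j(J)\in\U^-$ recursively by
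\[
d_j(\emptyset)=0,\qquad d_j(Jl)=v^{-c_{jl}}d_j(J)F_l+\delta_{jl}F_J.
\]
By \eqref{eq:boson}, $R(d_j(J))=\partial_jR(F_J)$. We claim that
\[
F_Je_i\equiv-\frac1{v-v^{-1}}\,d_{\tau i}(J)\,\tk_{\tau i}\pmod{\cn}.
\]
This is clear for $J=\emptyset$. If it holds for $J$, then \eqref{eq:Fe} and $F_Jz_i\in\cn$ give
\[
F_JF_le_i\equiv-\frac{1}{v-v^{-1}}\Big(v^{-c_{il}}d_{\tau i}(J)\,\tk_{\tau i}F_l+\delta_{l,\tau i}F_J\tk_{\tau i}\Big),
\]
and the bracket equals $d_{\tau i}(Jl)\,\tk_{\tau i}$ by \eqref{eq:kF}. This proves the claim. Combining it with the identity for $\tk_{\tau i}$ and with \eqref{eq:star}, we obtain
\[
\pi(F_JB_i)=R(F_J)\cdot s_i-\frac1{v-v^{-1}}\,\partial_{\tau i}R(F_J)*t_{\tau i}=\pi(F_J)*s_i.
\]
Finally $\pi(1)=1$, so $\pi$ sends any product of generators of $\tUi_\vs$ to the corresponding product in $\tH$. \qed

\section{Embedding $\imath$quantum groups in $\imath$Hall algebras}
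\label{sec:main}

\subsection{The main theorem}

The \emph{reduced $\imath$Hall algebra} $\tH_{\rm red}$ is the quotient of $\tH$ by the elements
\[
[\E_i]+q\vs_i\quad(\tau i=i),\qquad [\E_i]*[\E_{\tau i}]-v^{c_{i,\tau i}}\vs_i\vs_{\tau i}\quad(\tau i\ne i),
\]
which are central by \eqref{eq:EM}.

\begin{theorem}[{\cite[Theorem 5.1]{LS23}}]\label{thm:main}
For every $\imath$quiver $(Q,\tau)$ there is an injective algebra homomorphism $\widetilde\Psi:\tUi\to\tH(\bk Q,\tau)$ with
\begin{align*}
B_i&\mapsto\frac{-1}{q-1}[S_i]\quad(i\in\I_\tau),&
B_i&\mapsto\frac{v}{q-1}[S_i]\quad(i\notin\I_\tau),\\
\tk_j&\mapsto-q^{-1}[\E_j]\quad(\tau j=j),&
\tk_j&\mapsto v^{-c_{j,\tau j}/2}[\E_j]\quad(\tau j\ne j).
\end{align*}
The same holds for every $\tUi_\vs$. It induces an injective homomorphism $\Psi:\Ui_\vs\to\tH_{\rm red}$, given on the $B_i$ by the same formulas and sending $k_j\mapsto\vs_{\tau j}^{-1}v^{-c_{j,\tau j}/2}[\E_j]$ for $j\notin\I_\tau$.
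\end{theorem}

We identify $\tUo$ with $\ct$ through $\pi$. Choose a set $\cj$ of words such that $\{F_J\}_{J\in\cj}$ is a basis of $\U^-$.

\begin{lemma}\label{lem:indep}
For any ideal $\fm$ of $\ct$, the elements $\pi(B_J)$, $J\in\cj$, are linearly independent over $\ct/\fm$ in $\tH/\fm\tH$.
\end{lemma}

\begin{proof}
Writing $B_J$ in normal monomials shows that $\pi(B_J)-R(F_J)$ is a $\ct$-linear combination of elements $R(F_{J'})$ with $|J'|<|J|$. Now use \eqref{eq:TH} and the injectivity of $R$.
\end{proof}

By \eqref{eq:kF}, the subspaces $\cb_n=\sum_{|J|\le n}\tUo B_J$ form an algebra filtration of $\tUi_\vs$. For generic $v$, the next lemma is the universal form of a theorem of Letzter \cite[\S7]{Let02} and Kolb \cite[\S\S5--6]{Ko14}. It does not involve Hall algebras in its statement, and we prove it in \S\ref{subsec:span} by their method.

\begin{lemma}\label{lem:span}
The left $\tUo$-module $\cb_n$ is spanned by the $B_J$ with $J\in\cj$ and $|J|\le n$.
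\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\widetilde\Psi$ be the restriction of $\pi$ to $\tUi_\vs$. It is a homomorphism by Theorem~\ref{thm:hom}. It is injective by Lemma~\ref{lem:span} and by Lemma~\ref{lem:indep} with $\fm=0$.

Next let $\fm$ be generated by the elements $\tk_i-\vs_i$ for $\tau i=i$ and $\tk_i\tk_{\tau i}-\vs_i\vs_{\tau i}$ for $\tau i\ne i$. Then $\tH_{\rm red}=\tH/\fm\tH$, and the two lemmas show that $\tUi_\vs\to\tH_{\rm red}$ has kernel $\bigoplus_{J\in\cj}\fm B_J$.

The surjection $\tUi_\vs\to\Ui_\vs$ has the same kernel. Indeed, it sends $\tk_i$ to $\vs_{\tau i}K_iK_{\tau i}^{-1}$, so its kernel on $\tUo$ is $\fm$. Moreover, $F_J$ is the lowest component of $B_J$ for the grading with $\deg E_i=1$ and $\deg F_i=-1$. So the $B_J$, $J\in\cj$, are linearly independent in $\U$ over $\F[K_i^{\pm1}\mid i\in\I]$. We obtain the embedding $\Psi$, and $k_j$, being the image of $\vs_{\tau j}^{-1}\tk_j$, is sent to $\vs_{\tau j}^{-1}t_j$.
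\end{proof}

\subsection{Proof of Lemma \ref{lem:span}}
\label{subsec:span}

We begin with two observations. First, since $c_{i,\tau j}$ is symmetric in $i$ and $j$, the element $e_J$ equals $E_{\tau J}K'^{\wt J}$ times a scalar that depends only on $\wt J$. So the $e_i$ satisfy the Serre relations, and $F_i\mapsto e_i$ defines a homomorphism on $\U^-$. Second,
\[
\Delta(e_i)=e_i\otimes K_i'+\tk_{\tau i}\otimes E_{\tau i}K_i',\qquad
\Delta(B_i)=B_i\otimes K_i'+1\otimes F_i+\tk_{\tau i}\otimes E_{\tau i}K_i'.
\]
It follows that $\Delta(\cp)\subset\cp\otimes\tU$, that $\Delta(\cb_n)\subset\cb_n\otimes\tU$, and that
\begin{equation}\label{eq:DeltaB}
\Delta(B_J)\in B_J\otimes K'^{\wt J}+\cb_{|J|-1}\otimes\tU.
\end{equation}

We argue by induction on $n$, the case $n=0$ being clear. By the induction hypothesis and Lemma~\ref{lem:indep}, $\pi$ is injective on $\cb_{n-1}$. As $\U^-$ is defined by the Serre relations, it suffices to show that $p(B)\in\cb_{m-1}$ for each Serre polynomial $p=p_{ij}$ of degree $m\le n$. Let $\lambda=(1-c_{ij})\alpha_i+\alpha_j$ be its weight.

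Suppose first that $\lambda=\beta+\tau\beta$ for some $\beta\in\N^\I$. The coefficient of $\alpha_j$ is $1$, which forces $j=\tau i$ and $c_{ij}=0$. Then $z_i=z_j$ by the condition on $\vs$, and \eqref{eq:Fe} gives $B_iB_j-B_jB_i=(\tk_j-\tk_i)/(v-v^{-1})\in\cb_0$, as required.

Now suppose that $\lambda$ is not of this form. Using \eqref{eq:Fe}, expand $p(B)$ in normal monomials $u=e_J\tk^\mu z^\nu F_{J'}$. Those that occur satisfy $\mu,\nu\in\N^\I$ and
\[
\wt J+\wt J'+(\mu+\nu)+\tau(\mu+\nu)=\lambda.
\]
So $J$ and $J'$ are not both empty, and $\epsilon(u)=0$. Let $Y$ be the sum of the terms with $\mu=0$. We show that $Y\in p(B)+\cb_{m-1}$ and that $Y=0$.

\smallskip
\emph{Step 1: $Y\in p(B)+\cb_{m-1}$.} Put $W=\sum_lE_l\tU+\sum_l\tU F_l$, so that $\tU=\tU^0\oplus W$. Let $\phi:\tU\to\F$ vanish on $W$ and take the coefficient of $K'^\lambda$ on $\tU^0$. For $u$ as above,
\[
\Delta(u)\in u\otimes K^\mu K'^{\lambda-\mu}+\tU\otimes W,
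\]
so $(1\otimes\phi)\Delta(u)=\delta_{\mu,0}\,u$. Hence $Y=(1\otimes\phi)\Delta(p(B))$, which lies in $p(B)+\cb_{m-1}$ by \eqref{eq:DeltaB}.

\smallskip
\emph{Step 2: $Y\in\sum_lz_l\cp$.} The terms with $\mu=\nu=0$ form the sum $\sum a_{J,J'}e_JF_{J'}$ obtained by reordering $p(e+F)$ with the rule $F_le_h=v^{-c_{hl}}e_hF_l$. The elements $1\otimes F_l$ and $F_h\otimes K_h'$ obey this same rule, so
\[
0=\Delta(p(F))=\sum a_{J,J'}\,F_J\otimes K'^{\wt J}F_{J'}.
\]
Thus $\sum a_{J,J'}F_J\otimes F_{J'}=0$. Applying $F_h\mapsto e_h$ to the first factor and multiplying gives $\sum a_{J,J'}e_JF_{J'}=0$. All the remaining terms of $Y$ have $\nu\neq0$.

\smallskip
\emph{Step 3: $Y=0$.} By Step 1 and \eqref{eq:DeltaB}, the element $\Delta(Y)-Y\otimes K'^\lambda$ lies in $\cb_{m-1}\otimes\tU$. By Step 2 it lies in $\sum_lz_l\cp\otimes\tU$, so $\pi\otimes1$ kills it. Since $\pi$ is injective on $\cb_{m-1}$, we get $\Delta(Y)=Y\otimes K'^\lambda$. Applying $\epsilon\otimes1$ gives $Y=\epsilon(Y)K'^\lambda=0$. \qed

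\subsection{Consequences}

Theorem~\ref{thm:main} identifies the image of $\widetilde\Psi$ at once.

\begin{corollary}
The map $\widetilde\Psi$ is an isomorphism from $\tUi_\vs$ onto the composition subalgebra of $\tH$, which is generated by the $[S_i]$ and $[\E_i]^{\pm1}$. In particular $\tUi_\vs\cong\tUi$ by a map that matches the generators, and $\Psi$ is the central reduction of the embedding of $\tUi$.
\end{corollary}

\begin{remark}\label{rem:spec}
We defined $\tUi$ at $v=\sqrt q$ as a subalgebra of $\tU$ at $v=\sqrt q$. One may instead specialize the Serre presentation \cite[Theorem 4.2]{LW23} of the generic algebra. The resulting algebra $\cb'$ is the same, so Theorem~\ref{thm:main} covers this convention too.

Indeed, $\U^\pm$ have their generic graded dimensions at $v=\sqrt q$, as one sees by comparing Theorem~\ref{thm:RG} with its generic form in \cite{Gr95}. By the triangular decomposition, generic identities in $\tU$ with coefficients regular at $\sqrt q$ therefore specialize, and $\cb'$ maps onto $\tUi$. The presentation contains the commutation rules for the $\tk_i$ and expresses each $p_{ij}(B)$ through shorter words. So $\cb'$ is spanned by the $\tk^\mu B_J$ with $J\in\cj$, and the map is injective by Lemma~\ref{lem:indep}. This also shows that a reader who takes the presentation as given, as \cite{LS23} does, may skip \S\ref{subsec:span}.
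\end{remark}

\begin{remark}
The $\imath$Serre relations in $\tH$ \cite[Theorem 4.1]{LS23}, which are the main step of the earlier proof, now follow by applying $\widetilde\Psi$ to the corresponding relations of $\tUi$.
\end{remark}

\begin{thebibliography}{CLPRW}

\bibitem[Br13]{Br13} T. Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann. of Math. \textbf{177} (2013), 739--759.

\bibitem[CLR22]{CLR22} J. Chen, Y. Lin and S. Ruan, \emph{New realization of $\imath$quantum groups via $\Delta$-Hall algebras}, arXiv:2209.00205.

\bibitem[CLPRW]{CLPRW} J. Chen, M. Lu, X. Pan, S. Ruan and W. Wang, \emph{iQuantum groups and iHopf algebras I: foundation}, arXiv:2511.11291.

\bibitem[CLW21]{CLW21} X. Chen, M. Lu and W. Wang, \emph{A Serre presentation for the $\imath$quantum groups}, Transform. Groups \textbf{26} (2021), 827--857.

\bibitem[Gr95]{Gr95} J.A. Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995), 361--377.

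\bibitem[He10]{He10} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra \textbf{323} (2010), 2130--2182.

\bibitem[Ka91]{Ka91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Ko14]{Ko14} S. Kolb, \emph{Quantum symmetric Kac-Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[KY20]{KY20} S. Kolb and M. Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, Adv. Math. \textbf{365} (2020), 107042, arXiv:1901.00490.

\bibitem[KY26]{KY26} S. Kolb and M. Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.

\bibitem[Let99]{Let99} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

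\bibitem[Let02]{Let02} G. Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge Univ. Press, 2002, 117--166.

\bibitem[LP21]{LP21} M. Lu and L. Peng, \emph{Semi-derived Ringel-Hall algebras and Drinfeld double}, Adv. Math. \textbf{383} (2021), 107668.

\bibitem[LS23]{LS23} M. Lu and R. Shang, \emph{Hall algebras and quantum symmetric pairs of Kac-Moody type II}, arXiv preprint, August 2023.

\bibitem[LW22]{LW22} M. Lu and W. Wang, \emph{Hall algebras and quantum symmetric pairs I: foundations}, Proc. London Math. Soc. (3) \textbf{124} (2022), 1--82.

\bibitem[LW23]{LW23} M. Lu and W. Wang, \emph{Hall algebras and quantum symmetric pairs of Kac-Moody type}, Adv. Math. \textbf{430} (2023), 109215, arXiv:2006.06904.

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, Boston, 1993.

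\bibitem[Rin90]{Rin90} C.M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. \textbf{101} (1990), 583--591.

\bibitem[Sch12]{Sch12} O. Schiffmann, \emph{Lectures on Hall algebras}, in: Geometric methods in representation theory II, S\'emin. Congr. \textbf{24-II}, Soc. Math. France, 2012, 1--141.

\end{thebibliography}

\end{document}
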